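# Punctured groups and Solomon's theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns the Benson–Solomon fusion systems, and how closely they can be imitated by groups. The elementary theory of fusion systems [AKO] and of localities [Ch2] will be taken for granted. The deeper results that we quote are collected in section 1.

Let $q_0$ be an odd prime power, let $S$ be a Sylow $2$-subgroup of $Spin_7(q_0)$, and let $z$ be the involution in $Z(S)$. The *Benson–Solomon system* $\mathcal F=\mathcal F_{Sol}(q_0)$ is a saturated fusion system on $S$ which has one class of involutions, and in which the centralizer of $z$ is the fusion system of $Spin_7(q_0)$. The configuration arose in the work of Solomon [So], who showed that it occurs in no finite group. The fusion systems were predicted by Benson [Be] and constructed by Levi and Oliver [LO1], [LO2].

A *punctured group* on $\mathcal F$ is a locality $(\mathcal L,\Delta,S)$ on $\mathcal F$ in which $\Delta$ is the set of all non-identity subgroups of $S$. It provides a compatible system of finite $2$-local subgroups, without an ambient group. Chermak asked which exotic fusion systems have such a structure. Henke, Libman, and Lynd [HLL] showed that $\mathcal F_{Sol}(q_0)$ has one precisely when $q_0\equiv\pm3 \pmod 8$. In their example, which we denote by $\mathcal L_{Sol}$, the centralizer of $z$ is $Spin_7(3)$.

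It is left open in [HLL] (see the discussion following Theorem 1.4 there) whether there are further examples, with involution centralizer $Spin_7(q)$ for some $q>3$. The necessary conditions found there are that $q=3^{1+6a}$, and that every prime divisor of $q^2-1$ be a square modulo $7$. These conditions can be met. For instance, if $q=3^7$ then $q^2-1=2^3\cdot547\cdot1093$. Our first result settles the question.

**Theorem A.** *Let $\mathcal L$ be a punctured group on a Benson–Solomon system, and set $H=C_{\mathcal L}(z)$. Then $H/O(H)\cong Spin_7(3)$.*

Here $O(H)$ is the largest normal subgroup of $H$ of odd order. Theorem A leads to a uniqueness theorem in which nothing is assumed about the local subgroups.

**Theorem B.** *Let $\mathcal L$ be a punctured group on a Benson–Solomon system, and let $\Theta$ be the union of the groups $O(C_{\mathcal L}(a))$, taken over the involutions $a\in S$. Then $\Theta$ is a partial normal subgroup of $\mathcal L$, $S\cap\Theta=1$, and $\mathcal L/\Theta\cong\mathcal L_{Sol}$.*

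The passage to a quotient is necessary, since one may form the direct product of $\mathcal L_{Sol}$ with any group of odd order. We do not determine the possibilities for $\Theta$.

Aschbacher and Chermak [AC] realized the Benson–Solomon systems in infinite groups. Our last result shows that Solomon's theorem nevertheless holds for infinite groups, provided that the involution centralizer is finite.

**Theorem C.** *Let $G$ be any group, let $z\in G$ be an involution such that $C_G(z)$ is finite, and let $S$ be a Sylow $2$-subgroup of $C_G(z)$. Then $\mathcal F_S(G)$ is not a Benson–Solomon system.*

The case of Theorem C in which $C_G(P)=Z(P)$ for every centric subgroup $P$ follows from a theorem of Chermak, Oliver, and Shpectorov [COS]. We reduce the general case to their theorem.

The proof of Theorem A, like the arguments in [So] and [HLL], is concerned with the action of $GL_3(2)$ on the odd part of a maximal torus of $Spin_7(q)$. That action is described by one parameter $x$, which records how two of the three factors $SL_2(q)$ in the centralizer of a four-group are identified with each other. A relation in $GL_3(2)$ forces $2x^2+x+1=0$. (A $2$-adic parameter of the same kind governs the choice of amalgam in [LO2] and [AC].) The new point is that the identification is an isomorphism of abstract groups, so that $x$ is, up to sign, a power of the characteristic. These two conditions on $x$ are incompatible unless $q=3$.

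Section 2 contains the facts that we need about $Spin_7(q)$. The argument just outlined is given in section 3, and Theorems A and B are proved in section 4. Section 5 extends the signalizer functor theorem in rank $4$ to infinite groups, and section 6 contains the proof of Theorem C.

## Section 1: Punctured groups

Mappings are written to the right of their arguments, except for roots and coroots. For a group $B$, write $B^\#$ for the set of non-identity elements of $B$. The solvability of groups of odd order [FT] will be used without further mention.

The following facts may be found in [Ch2, 2.3] and [Ch3, 2.1 and 2.2].

**Lemma 1.1.** *Let $(\mathcal L,\Delta,S)$ be a locality on $\mathcal F$, and let $P\in\Delta$.*

(a) *$N_{\mathcal L}(P)$ and $C_{\mathcal L}(P)$ are finite subgroups of $\mathcal L$.*

(b) *Every $\mathcal F$-isomorphism $P\to Q$ is induced by conjugation by some $g\in\mathcal L$. For any such $g$, conjugation by $g$ is an isomorphism $N_{\mathcal L}(P)\to N_{\mathcal L}(Q)$.*

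(c) *If $P\trianglelefteq S$ then $S$ is a Sylow subgroup of $N_{\mathcal L}(P)$, and $N_{\mathcal F}(P)=\mathcal F_S(N_{\mathcal L}(P))$.*

All of these groups take their multiplication from $\mathcal L$. A product or a conjugate which can be formed in two of them therefore has the same value in both.

The next result is the case $p=2$ of [HLL, Theorem 1.3].

**Theorem 1.2.** *Let $(\mathcal L,\Delta,S)$ be a punctured group on $\mathcal F$, where $S$ is a $2$-group. For each involution $a\in S$ let $\theta(a)$ be a normal subgroup of $C_{\mathcal L}(a)$ of odd order. Assume:*

(1) *$\theta(a^g)=\theta(a)^g$ whenever $g\in\mathcal L$ and $a^g$ is defined and lies in $S$.*

(2) *$\theta(a)\cap C_{\mathcal L}(b)\le\theta(b)$ whenever $a$ and $b$ are commuting involutions in $S$.*

*Then the union $\Theta$ of the groups $\theta(a)$ is a partial normal subgroup of $\mathcal L$, and $S\cap\Theta=1$. Moreover, $\mathcal L/\Theta$ is a punctured group on $\mathcal F$, and $C_{\mathcal L/\Theta}(a)\cong C_{\mathcal L}(a)/\theta(a)$.*

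A finite group $X$ is *of characteristic $2$* if $C_X(O_2(X))\le O_2(X)$.

**Theorem 1.3.** *Let $\mathcal F=\mathcal F_{Sol}(q_0)$, on the $2$-group $S$.*

(a) *$\mathcal F$ is saturated, $Z(S)=\langle z\rangle$ has order $2$, all involutions of $S$ are $\mathcal F$-conjugate, and $C_{\mathcal F}(z)=\mathcal F_S(Spin_7(q_0))$.*

(b) *If $H$ is a finite group whose $2$-fusion system is isomorphic to $C_{\mathcal F}(z)$, then $H/O(H)$ has a normal subgroup of odd index which is isomorphic to $Spin_7(q)$ for some odd $q$.*

(c) *Suppose that $q_0\equiv\pm3\pmod 8$. Then, up to isomorphism, there is exactly one punctured group $\mathcal L=\mathcal L_{Sol}$ on $\mathcal F$ such that $C_{\mathcal L}(z)\cong Spin_7(3)$, and such that $N_{\mathcal L}(P)$ is of characteristic $2$ for each subcentric subgroup $P$ which contains a four-group.*

(d) *Let $\mathcal T$ be a centric linking system for $\mathcal F$. Let $\mathcal T_0$ be a full subcategory whose objects form an $\mathcal F$-invariant set containing all centric radical subgroups. Then the nerve of $\mathcal T_0$ is simply connected.*

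Point (a) is [LO1, Theorem 2.1], as corrected in [LO2]. Point (b) is established in the proof of [LO1, 3.4]; see also [HLL, section 4]. Point (c) is contained in [HLL, Theorem 4.1]. As for (d), $\mathcal T$ is unique up to isomorphism by [Ch1], its nerve is simply connected by the main theorem of [COS], and the inclusion of $\mathcal T_0$ induces a homotopy equivalence by [BCGLO, Theorem B].

We shall also need some standard facts on coprime action, for which see [Gor] or [KS].

**Lemma 1.4.** *Let $B\ne1$ be an elementary abelian $2$-group acting on a group $X$ of odd order.*

(a) *$X$ is generated by the groups $C_X(D)$, where $D$ has index $2$ in $B$. In particular, if $|B|\ge4$ then $X=\langle C_X(b)\mid b\in B^\#\rangle$.*

(b) *If $Y$ is a $B$-invariant normal subgroup of $X$, then $C_{X/Y}(B)=C_X(B)Y/Y$.*

(c) *For each prime $\ell$, every $B$-invariant $\ell$-subgroup of $X$ lies in a $B$-invariant Sylow $\ell$-subgroup, and any two $B$-invariant Sylow $\ell$-subgroups are conjugate under $C_X(B)$.*

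(d) *If $|B|=4$ then $|X|\le\prod_{b\in B^\#}|C_X(b)|$.*

## Section 2: The groups $Spin_7(q)$

Throughout this section $q=p^n$, where $p$ is an odd prime. We use the basic theory of finite groups of Lie type, as in [GLS].

**(2.1) Notation.** Define $\epsilon=\pm1$ by $q\equiv-\epsilon\pmod4$, and set
$$m=(q-\epsilon)/2.$$
Then $m$ is odd, and $m\ge3$ unless $q=3$.

Let $k$ be an algebraic closure of $\mathbb F_q$, and set $\mathbf H=Spin_7(k)$. Let $\sigma$ be the Frobenius endomorphism of $\mathbf H$ whose group of fixed points is $H_0=Spin_7(q)$. The Weyl group $W$ contains $-1$, so there is a maximal torus $\mathbf T$ of $\mathbf H$ on which $\sigma$ acts by $t\mapsto t^{\epsilon q}$. The roots of $\mathbf T$ are the functionals $\pm e_i\pm e_j$ and $\pm e_i$ on $\mathbb Z^3$. The corresponding coroots are the vectors $\pm e_i\pm e_j$ and $\pm2e_i$, and they span the cocharacter lattice
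$$\Lambda=\{(a_1,a_2,a_3)\in\mathbb Z^3\mid a_1+a_2+a_3\text{ is even}\}.$$

The three roots $e_1-e_2$, $e_1+e_2$, $e_3$ have coroots
$$v_1=(1,-1,0),\qquad v_2=(1,1,0),\qquad v_3=(0,0,2),$$
which span a sublattice of index $2$ in $\Lambda$. Let $\mathbf L_1,\mathbf L_2,\mathbf L_3$ be the associated subgroups $SL_2(k)$ of $\mathbf H$, and set $L_i=\mathbf L_i\cap H_0$. Fix $\zeta\in k^\times$ of order $m$, and set
$$z_i=v_i(-1),\qquad f_i=v_i(\zeta),\qquad U=\langle z_1,z_2\rangle,\qquad M=\langle f_1,f_2,f_3\rangle.$$
Finally, set $T=\mathbf T\cap H_0$ and $K=C_{H_0}(U)$. Let $E$ be the group of elements of order at most $2$ in $\mathbf T$, and identify $E$ with $\Lambda/2\Lambda$.

**Lemma 2.2.** *The following hold.*

(a) *$z_1z_2=z_3$, $Z(H_0)=\langle z_3\rangle$, and every other involution of $H_0$ is conjugate to $z_1$.*

(b) *$L_i\cong SL_2(q)$, $Z(L_i)=\langle z_i\rangle$, and the central product $L_1L_2L_3$ has index $2$ in $K$. In particular, $O(K)=1$.*

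(c) *$T=E\times M$, and $M$ is a free $\mathbb Z/m$-module with basis $f_1,f_2,f_3$. Also $M\cap L_i=\langle f_i\rangle$. If $q>3$ then $C_K(M)=T$.*

(d) *$N_{H_0}(\mathbf T)/T=W$, and $C_{H_0}(E)$ is the preimage of $\{\pm1\}$. The group induced on $E$ by $W$ is the full stabilizer of $z_3$ in $GL(E)$.*

(e) *Any isomorphism $L_i\to L_j$ maps $f_i$ to an $L_j$-conjugate of $f_j^{\,\lambda}$, where $\lambda$ is a power of $p$.*

*Proof.* The non-zero elements of $\Lambda/2\Lambda$ are represented by $v_3$ and by the six vectors $e_i\pm e_j$ with $i<j$. Every root takes an even value on $v_3$, and $v_1+v_2-v_3\in2\Lambda$. The other six classes are permuted transitively by $W$. Thus $\mathbf H$ has one class of non-central involutions. Their centralizers are connected, as $\mathbf H$ is simply connected, and Lang's theorem then yields (a).

The roots which are trivial on $z_1$ are $\pm e_1\pm e_2$ and $\pm e_3$. Hence $C_{\mathbf H}(U)=\mathbf L_1\mathbf L_2\mathbf L_3$, and this is the quotient of $\mathbf L_1\times\mathbf L_2\times\mathbf L_3$ by a central subgroup of order $2$. Each $\mathbf L_i$ is $\sigma$-invariant, and (b) follows on taking fixed points.

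We have $T=\{t\in\mathbf T\mid t^{2m}=1\}$. As $m$ is odd, $v_1,v_2,v_3$ give a basis of $\Lambda/m\Lambda$. If $q>3$ then $f_i$ is a non-central semisimple element of $\mathbf L_i$, with centralizer $\mathbf L_i\cap\mathbf T$. These observations yield (c).

Since $\sigma$ acts trivially on $W$, we have $N_{H_0}(\mathbf T)/T=W$. No root is trivial on $E$, so $\mathbf T$ is the identity component of $C_{\mathbf H}(E)$, and $C_{\mathbf H}(E)\le N_{\mathbf H}(\mathbf T)$. An element of $W$ which fixes all six classes $e_i\pm e_j$ fixes each pair $\{i,j\}$, and so it is a sign change. It must have the same sign in the positions $i$ and $j$, and so it is $\pm1$. Thus $W$ induces a group of order $24$ on $E$, and we have (d).

Choose isomorphisms $\mathbf L_i\to SL_2(k)$ defined over $\mathbb F_q$. They identify each $L_i$ with $SL_2(q)$, in such a way that $f_i$ has eigenvalues $\zeta^{\pm1}$. Every automorphism of $SL_2(q)$ is the composite of a field automorphism with conjugation by an element of $GL_2(q)$. The image of $f_i$ in (e) therefore has eigenvalues $\zeta^{\pm\lambda}$ for some power $\lambda$ of $p$. Semisimple elements of $SL_2(q)$ with the same eigenvalues are conjugate, and this proves (e). ∎

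**Lemma 2.3.** *Let $H$ be a finite group with $O(H)=1$, having $H_0$ as a normal subgroup of odd index. Then $O(C_H(u))=1$ for every involution $u\in H$. If $q=3$ then $H=H_0$.*

*Proof.* The group $C_H(H_0)$ is the direct product of $\langle z_3\rangle$ with a group of odd order, and so $C_H(H_0)=\langle z_3\rangle$. Thus $H/H_0$ embeds in $Out(H_0)\cong C_2\times Aut(\mathbb F_q)$, and hence in $Aut(\mathbb F_q)$. In particular, $H=H_0$ if $q=3$.

By 2.2(a) it remains to show that $Y:=O(C_H(U))$ is trivial. We have $Y\cap K\le O(K)=1$, so $[Y,K]=1$. An element of $H$ with image $\phi\in Aut(\mathbb F_q)$ transforms traces on the natural $7$-dimensional module by $\phi$. As a module for $L_1$, the natural module is the sum of two natural $SL_2(q)$-modules and three trivial modules. Hence every element of $\mathbb F_q$ is the trace of an element of $L_1$. It follows that $Y\le H_0$, and so $Y=1$. ∎

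The remaining two lemmas concern the case $q=3$. Write $V$ for the natural module $\mathbb F_3^7$, with the quadratic form $\sum x_i^2$.

**Lemma 2.4.** *Let $q=3$, and let $P$ be a $2$-subgroup of $H_0$. Then $O(C_{H_0}(P))=1$.*

*Proof.* We may assume that $z_3\in P$. Let $\bar P$ be the image of $P$ in the orthogonal group $GO(V)$, and let $C$ be the centralizer of $\bar P$ in $GO(V)$. The preimage of $C$ in $H_0$ normalizes $P$, so the image of $O(C_{H_0}(P))$ is subnormal in $C$. It is therefore enough to show that $O(C)=1$.

As $V$ is a semisimple $\bar P$-module, $C$ is a direct product of general linear, unitary, symplectic, and orthogonal groups over fields of characteristic $3$. Thus $O_3(C)=1$. The order of $GO(V)$ is $2^{11}\cdot3^9\cdot5\cdot7\cdot13$. So, if $O(C)\ne1$, then $C$ has a normal subgroup $\langle x\rangle$ of order $5$, $7$, or $13$.

In these three cases the non-degenerate space $V_0=[V,x]$ has dimension $4$, $6$, $6$, respectively, and the centralizer of $x$ in $GO(V_0)$ is cyclic of order $10$, $28$, $26$. In the first and last cases $\bar P$ acts on $V_0$ by scalars. In the second case $\bar P$ acts on $V_0$ through the center of a subgroup $GU_3(3)$ containing $x$. Thus $x$ lies in a subgroup $\Omega_4^-(3)$, $SU_3(3)$, or $SL_3(3)$ of $C$, acting trivially on $V_0^\perp$. Each of these groups is non-abelian simple, contrary to $\langle x\rangle\trianglelefteq C$. ∎

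**Lemma 2.5.** *Let $q=3$. Then a Sylow $2$-subgroup of $H_0$ has a normal elementary abelian subgroup of order $16$, containing $z_3$.*

*Proof.* Label the standard basis of $V$ by the points of the projective plane of order $2$. The sign changes supported on complements of lines, together with the identity, form a subgroup of order $8$ in $\Omega(V)$. Let $A$ be its preimage in $H_0$. A product of four orthonormal vectors has square $1$ in the Clifford algebra, so $A$ is elementary abelian of order $16$. The image of $A$ is normalized by the group $2^6\rtimes GL_3(2)$ generated by the even sign changes and the collineations of the plane. That group has odd index in $\Omega(V)$. ∎

## Section 3: The odd part of a torus

We assume the following setup throughout this section.

**Hypothesis 3.1.** $(\mathcal L,\Delta,S)$ is a punctured group, $S$ is a $2$-group, $z$ is an involution in $Z(S)$, and $H=C_{\mathcal L}(z)$. Further:

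(1) $H$ has a normal subgroup $H_0\cong Spin_7(q)$ of odd index, where $q=p^n$ is odd.

(2) All involutions of $S$ are conjugate in $\mathcal F_S(\mathcal L)$.

Our aim is to prove the following result.

**Proposition 3.2.** *Assume Hypothesis 3.1. Then $q=3$.*

Suppose that $q>3$, and adopt the notation 2.1. Then $z=z_3$ and $m\ge3$. By 1.1(c), $S$ is a Sylow $2$-subgroup of $H_0$, so we may choose $\mathbf T$ with $E\le S$. Set
$$N=N_{\mathcal L}(E),\qquad C=C_{\mathcal L}(E),\qquad C_0=C\cap H_0.$$
Since $z\in U\le E$, we have $C_{\mathcal L}(U)=C_H(U)$ and $C=C_H(E)$.

**Lemma 3.3.** *The following hold.*

(a) *$N_{\mathcal L}(U)$ normalizes $K$, and permutes $L_1,L_2,L_3$ as it permutes $z_1,z_2,z_3$.*

(b) *$C_0$, $M$, and $T$ are normal in $N$, and $C$ normalizes each of the groups $\langle f_i\rangle$.*

(c) *There exist $g\in N$, and powers $\lambda,\mu,\nu$ of $p$, such that $g$ fixes $z_1$, interchanges $z_2$ and $z_3$, and satisfies*
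$$f_1^{\,g}=f_1^{\,\nu},\qquad f_2^{\,g}=f_3^{\,\lambda},\qquad f_3^{\,g}=f_2^{\,\mu}.$$

(d) *If $M_\ell$ is a non-identity Sylow subgroup of $M$, then $C_N(M_\ell)\le C$.*

*Proof.* As $q>3$, the groups $L_i$ are quasisimple. By 2.2(b) they are the components of $K$, and $K=O^{2'}(K)$. Since $K$ is normal of odd index in $C_H(U)$, we obtain $K=O^{2'}(C_{\mathcal L}(U))$. This yields (a).

By 2.2(d), $C_0$ is an extension of $T$ by an element which inverts $T$. Then $C_0$ is generated by $2$-elements, and so $C_0=O^{2'}(C)$. Thus $C_0$, $M=O(C_0)$, and $T=EM$ are normal in $N$. By (a), $C$ normalizes each $L_i$, and hence also $M\cap L_i$. Thus (b) holds.

By 3.1(2) and 1.1(b) there is an isomorphism $C_{\mathcal L}(z_1)\to H$ which sends $z_1$ to $z$. The images of $z_2$ and $z_3$ are conjugate, by 2.2(a). So there exists $g\in C_{\mathcal L}(z_1)$ with $z_2^{\,g}=z_3$, and then $z_3^{\,g}=z_2$. Thus $g\in N_{\mathcal L}(U)$, $g$ normalizes $L_1$, and $g$ interchanges $L_2$ and $L_3$. By 2.2(e) we may multiply $g$ on the right by an element of $L_1L_2L_3$ so as to obtain the equations in (c). Now $g$ normalizes $M$, and hence $g$ normalizes $C_K(M)=T$ and $O_2(T)=E$. This proves (c).

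The group $N/C$ contains the stabilizer of $z$ in $GL(E)$, by 2.2(d). That stabilizer is a maximal subgroup, and $g$ moves $z$. Hence $N/C=GL(E)$ is simple. If the normal subgroup $C_N(M_\ell)$ is not contained in $C$, then $N=C_N(M_\ell)C$, and $N$ normalizes $M_\ell\cap\langle f_1\rangle$ by (b). But the reflection in the root $e_2$ interchanges $f_1$ and $f_2$. This contradiction proves (d). ∎

We now regard $M$ as a $\mathbb Z/m$-module, and represent its automorphisms by matrices acting on row vectors, with respect to the basis $f_1,f_2,f_3$.

Let $r,s,t\in N_{H_0}(\mathbf T)$ represent the reflections in the roots $e_2-e_3$, $e_3$, $e_2$, respectively. Then $s$ inverts $f_3$ and fixes $f_1$ and $f_2$, while $t$ interchanges $f_1$ and $f_2$ and fixes $f_3$. The reflection $r$ sends $v_1,v_2,v_3$ to $(1,0,-1)$, $(1,0,1)$, $(0,2,0)$, and so its matrix on $M$ is
$$R=\begin{pmatrix}1/2&1/2&-1/2\\ 1/2&1/2&1/2\\ -1&1&0\end{pmatrix}.$$

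**Lemma 3.4.** *There exists $r'\in N$, with $(r')^2\in T$, having the following properties.*

(a) *$rr'$ induces an automorphism of order $4$ on $E$.*

(b) *The matrix of $r'$ on $M$ is*
$$R'=\begin{pmatrix}0&0&x\\0&1&0\\x^{-1}&0&0\end{pmatrix},$$
*where $x$ is a unit of $\mathbb Z/m$ such that $x^n=\pm1$.*

*Proof.* The reflection in a root $\alpha$ induces a transvection on $E=\Lambda/2\Lambda$. Its center is given by the coroot of $\alpha$, and its axis is the kernel of $\alpha$ modulo $2$. Let $y\in E$ be the class of $(0,1,-1)$. Then $y\notin U$, and we obtain:

(1) $r$ has center $y$, and $z_2^{\,r}=z_2y$.

(2) $s$ has center $z_3$ and axis $U$.

(3) $t$ has center $z_3$, and the axis of $t$ is not $U$.

Let $g$ be as in 3.3(c). By (3), $t^g$ induces a transvection with center $z_2$, whose axis is not $U$. That axis contains $z_2$, so it is $\langle z_2,y\rangle$ or $\langle z_2,yz_3\rangle$. These two groups are interchanged by $s$, and $s$ fixes $z_2$. We may therefore choose $r'\in\{t^g,t^{gs}\}$ with center $z_2$ and axis $X=\langle z_2,y\rangle$. Then $(r')^2\in T$, as $T\trianglelefteq N$.

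By (1), $(r')^r$ has center $z_2y$ and axis $X$. Hence $(rr')^2$, which acts on $E$ as $(r')^rr'$, is the transvection with center $y$ and axis $X$. This proves (a).

The element $t^g$ interchanges $f_1^{\,\nu}$ and $f_3^{\,\lambda}$, and it fixes $f_2^{\,\mu}$. So it has the matrix $R'$, with $x=\lambda\nu^{-1}$. Conjugation by $s$ replaces $x$ by $-x$. As $p^n\equiv\epsilon\pmod m$, we have $x^n=\pm1$ in either case. ∎

**Lemma 3.5.** *$2x^2+x+1=0$ in $\mathbb Z/m$.*

*Proof.* Set $\rho=rr'$. Then $\rho^4\in C$ by 3.4(a). Since $r$ and $r'$ are involutions modulo $T$, $r$ inverts $\rho^4$ modulo $C_0$. On the other hand, $r\in H_0$, so $[C,r]\le C\cap H_0=C_0$. Since $C/C_0$ has odd order, it follows that $\rho^4\in C_0$. Thus $\rho^4$ acts on $M$ as $\pm1$. The matrix $J=RR'$ of $\rho$ has determinant $1$, and so
$$J^4=1.$$

As $J$ is conjugate to its inverse, its characteristic polynomial is $(X-1)(X^2-cX+1)$, where $c=tr(J)-1$. Newton's identities give
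$$tr(J^2)=c^2-1,\qquad tr(J^3)=c^3-3c+1.$$
Since $tr(J^3)=tr(J^{-1})=c+1$, we obtain $c^3=4c$.

Let $M_\ell$ be a non-identity Sylow subgroup of $M$. As $\rho^2\notin C$, it follows from 3.3(d) that $J^2$ acts on $M_\ell$ as an involution. Here $M_\ell$ is free of rank $3$ over a local ring in which $2$ is a unit, and $J^2$ has determinant $1$. So the eigenspaces of $J^2$ on $M_\ell$, for $1$ and $-1$, are free of ranks $1$ and $2$. Since this holds for each such $M_\ell$, we have $tr(J^2)=-1$ in $\mathbb Z/m$. Thus $c^2=0$, and then $4c=c^3=0$, so that $c=0$.

Multiplication of the two matrices now yields
$$1=tr(RR')=-\frac1{2x}+\frac12-x,$$
and the lemma follows. ∎

*Proof of Proposition 3.2.* Let $\alpha$ be a complex root of $X^2+X+2$. By 3.5 there is a ring homomorphism $\mathbb Z[\alpha]\to\mathbb Z/m$ which sends $\alpha$ to $x^{-1}$. By 3.4(b), its kernel contains $\alpha^n-\delta$ for some $\delta=\pm1$. Hence $m$ divides the positive integer
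$$d=(\alpha^n-\delta)(\bar\alpha^n-\delta)=2^n+1-\delta(\alpha^n+\bar\alpha^n).$$

For $n=1,2,3$ the values of $\alpha^n+\bar\alpha^n$ are $-1,-3,5$. Accordingly, $d$ lies in $\{2,4\}$, $\{2,8\}$, $\{4,14\}$. As $m$ is odd, $m\ge3$, and $m\ge(3^n-1)/2$, none of these cases can occur.

Thus $n\ge4$. Since $|\alpha|=\sqrt2$, we have
$$(3^n-1)/2\le m\le d\le(2^{n/2}+1)^2.$$
For $n=4$ the outer terms are $40$ and $25$. When $n$ is increased by $1$, the left-hand term is more than tripled, while the right-hand term is less than doubled. So the inequality fails for all $n\ge4$, and this contradiction completes the proof. ∎

## Section 4: Theorems A and B

In this section $(\mathcal L,\Delta,S)$ is a punctured group on $\mathcal F=\mathcal F_{Sol}(q_0)$, and $H=C_{\mathcal L}(z)$. For each involution $a\in S$ set
$$\theta(a)=O(C_{\mathcal L}(a)).$$
By 1.1 and 1.3(a), $\mathcal F_S(H)=C_{\mathcal F}(z)$, and $C_{\mathcal L}(a)\cong H$ for every $a$. By 1.3(b), $H/O(H)$ has a normal subgroup $Spin_7(q)$ of odd index.

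**Lemma 4.1.** *$\theta$ satisfies conditions (1) and (2) of Theorem 1.2.*

*Proof.* Condition (1) is immediate from 1.1(b). Let $a$ and $b$ be commuting involutions in $S$, and set $X=C_{\mathcal L}(b)$ and $\bar X=X/\theta(b)$. Then $\theta(a)\cap X$ is a normal subgroup of odd order in $C_X(a)$. By 1.4(b), its image in $\bar X$ lies in $O(C_{\bar X}(\bar a))$, and that group is trivial by 2.3. Thus $\theta(a)\cap X\le\theta(b)$. ∎

*Proof of Theorem A.* By 4.1 and 1.2, $\Theta$ is a partial normal subgroup of $\mathcal L$ with $S\cap\Theta=1$. Further, $\mathcal L/\Theta$ is a punctured group on $\mathcal F$ in which the centralizer of $z$ is isomorphic to $H/O(H)$. Hypothesis 3.1 holds for $\mathcal L/\Theta$, so $q=3$ by 3.2. Then $H/O(H)\cong Spin_7(3)$ by 2.3. ∎

*Proof of Theorem B.* In view of the preceding proof we may replace $\mathcal L$ by $\mathcal L/\Theta$, and assume that $H\cong Spin_7(3)$. Then $|S|=2^{10}$, so $q_0\equiv\pm3\pmod8$. By 1.3(c), it suffices to show that $N_{\mathcal L}(P)$ is of characteristic $2$ whenever $P\le S$ contains a four-group $B$.

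The group $C_{\mathcal L}(B)$ is isomorphic to the centralizer of a non-central involution in $Spin_7(3)$, so it is solvable by 2.2(b). Hence $C_{\mathcal L}(P)$ is solvable. Let $a$ be an involution in $Z(P)$. Then $C_{\mathcal L}(P)$ is the centralizer of $P$ in $C_{\mathcal L}(a)\cong Spin_7(3)$, and so $O(C_{\mathcal L}(P))=1$ by 2.4.

Set $X=N_{\mathcal L}(P)$ and $Y=C_X(O_2(X))$. Then $Y\trianglelefteq C_{\mathcal L}(P)$, so $Y$ is solvable and $O(Y)=1$. Therefore $C_Y(O_2(Y))\le O_2(Y)$. But $O_2(Y)\le O_2(X)$, so $O_2(Y)$ is central in $Y$. Thus $Y\le O_2(X)$, as required. ∎

## Section 5: Signalizer functors in arbitrary groups

The signalizer functor theorem is ordinarily stated for finite groups. We need it in rank $4$, for a functor with finite values in a group which may be infinite. The proof follows the familiar lines of Goldschmidt [Go1] and of Gorenstein and Walter [GW]. We give it in full, in order to show that the ambient group need not be finite.

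**Definition 5.1.** Let $G$ be a group, and let $A$ be a finite, non-cyclic, elementary abelian $2$-subgroup of $G$. An *$A$-signalizer functor* $\theta$ assigns to each $a\in A^\#$ a finite $A$-invariant subgroup $\theta(a)$ of $C_G(a)$ of odd order, such that
$$\theta(a)\cap C_G(b)\le\theta(b)\qquad(a,b\in A^\#).$$
A *$\theta$-subgroup* is a finite $A$-invariant subgroup $X$ of odd order such that $C_X(a)\le\theta(a)$ for all $a\in A^\#$. The functor is *complete* if some $\theta$-subgroup $X$ contains every $\theta(a)$. In that case $C_X(a)=\theta(a)$ and $X=\langle\theta(a)\mid a\in A^\#\rangle$, and $X$ is called the *completion* of $\theta$.

Each $\theta(a)$ is a $\theta$-subgroup, as is every $A$-invariant subgroup of a $\theta$-subgroup. For $1\ne B\le A$ set $\theta(B)=\bigcap_{b\in B^\#}\theta(b)$. Then $\theta(B)=C_{\theta(b)}(B)$ for each $b\in B^\#$.

**Theorem 5.2** (Goldschmidt [Go2])**.** *If $G$ is finite and $|A|\ge8$, then every $A$-signalizer functor is complete.*

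**Proposition 5.3.** *If $|A|=16$ then every $A$-signalizer functor is complete, whether or not $G$ is finite.*

*Proof.* Among all counterexamples $(G,A,\theta)$, choose one with $\sum_a|\theta(a)|$ as small as possible. By a *subfunctor* we mean an $A$-signalizer functor $\theta'$ with $\theta'(a)\le\theta(a)$ for all $a$. Every subfunctor other than $\theta$ is then complete, and its completion is a $\theta$-subgroup. A subgroup of index $2$ in $A$ will be called a hyperplane. We first show:

(1) *Let $X\ne1$ be a $\theta$-subgroup. Then some $\theta(a)$ does not normalize $X$. Moreover, there is a $\theta$-subgroup $N(X)$ which contains every $\theta$-subgroup that normalizes $X$.*

Suppose that every $\theta(a)$ normalizes $X$. By 1.4(b), $a\mapsto\theta(a)X/X$ is a signalizer functor in $N_G(X)/X$. By 1.4(a), $X\cap\theta(a)\ne1$ for some $a$, so this functor is complete. Let $Y$ be the preimage of its completion. Then $Y$ is finite of odd order, and $C_Y(a)=\theta(a)C_X(a)=\theta(a)$ for all $a$. Thus $\theta$ is complete, which is not the case.

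It follows that $a\mapsto N_{\theta(a)}(X)$ is a proper subfunctor. Its completion $N(X)$ has the required property, by 1.4(a). This proves (1).

Fix a prime $\ell$ which divides the order of some $\theta(a)$. Let $\mathcal P$ be the set of maximal members of the set of $\theta$-subgroups which are $\ell$-groups. By 1.4(d) the orders of the $\theta$-subgroups are bounded, so every $\theta$-subgroup which is an $\ell$-group lies in a member of $\mathcal P$. The members of $\mathcal P$ are non-trivial by 1.4(c), and $\theta(A)$ acts on $\mathcal P$ by conjugation.

(2) *$\theta(A)$ is transitive on $\mathcal P$. For all $P\in\mathcal P$ and $a\in A^\#$, $C_P(a)$ is a Sylow $\ell$-subgroup of $\theta(a)$.*

Suppose that $P,P'\in\mathcal P$ lie in different orbits, and choose them with $I=P\cap P'$ of largest possible order. We claim that there is a $\theta$-subgroup $X$ such that both $|P\cap X|$ and $|P'\cap X|$ exceed $|I|$. If $I\ne1$, take $X=N(I)$. If $I=1$, choose hyperplanes $D$ and $D'$ with $C_P(D)\ne1$ and $C_{P'}(D')\ne1$, and take $X=\theta(a)$ for some $a\in(D\cap D')^\#$.

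By 1.4(c) there exist $h\in C_X(A)\le\theta(A)$, and $P''\in\mathcal P$, such that $P''$ contains both $P\cap X$ and $(P'\cap X)^h$. The choice of $I$ implies that $P''$ is in the orbit of $P$, and also in the orbit of $(P')^h$. This contradiction proves transitivity. An $A$-invariant Sylow $\ell$-subgroup of $\theta(a)$ now lies in a $\theta(A)$-conjugate of $P$. As $\theta(A)\le\theta(a)$, we obtain (2).

If every $\theta(a)$ were an $\ell$-group, then (2) would show that $\theta$ is complete. So some prime other than $\ell$ divides the order of some $\theta(a)$. Let $\pi$ be either $\{\ell\}$ or its complement $\ell'$. For each non-cyclic subgroup $B$ of $A$ set
$$I_\pi(B)=\bigcap_{b\in B^\#}O_\pi(\theta(b)).$$

(3) *If $B\le D\le A$ and $B$ is non-cyclic, then $C_{I_\pi(B)}(D)=I_\pi(D)$.*

Set $Y=C_{I_\pi(B)}(D)$. Evidently $I_\pi(D)\le Y$. Let $d\in D^\#$, set $X=\theta(d)$ and $\bar X=X/O_\pi(X)$, and set $Q=O_{\pi'}(\bar X)$. For each $b\in B^\#$, $Y$ lies in the normal $\pi$-subgroup $X\cap O_\pi(\theta(b))$ of $C_X(b)$. Then 1.4(b) yields
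$$[C_Q(b),\bar Y]\le Q\cap O_\pi(C_{\bar X}(b))=1.$$
Thus $\bar Y$ centralizes $Q$, by 1.4(a). As $\bar X$ is solvable and $O_\pi(\bar X)=1$, we have $C_{\bar X}(Q)\le Q$. Hence $\bar Y=1$. That is, $Y\le O_\pi(\theta(d))$ for all $d\in D^\#$, and (3) holds.

(4) *$I_\pi(B)=1$ for every non-cyclic subgroup $B$ of $A$.*

For $a\in A^\#$, let $\theta_\pi(a)$ be the group generated by the groups $I_\pi(B)$, where $B$ ranges over the four-groups in $A$ which contain $a$. Then $\theta_\pi(a)\le O_\pi(\theta(a))$. By (3), the assignment $B/\langle a\rangle\mapsto I_\pi(B)$ is an $A/\langle a\rangle$-signalizer functor in the finite group $\theta(a)\rtimes(A/\langle a\rangle)$. It is complete by 5.2, and so
$$C_{\theta_\pi(a)}(b)=I_\pi(\langle a,b\rangle)\le\theta_\pi(b)\qquad(b\in A-\langle a\rangle).$$
Thus $\theta_\pi$ is a subfunctor. It is proper, since its values are $\pi$-groups. Let $X$ be its completion.

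Let $D$ be a hyperplane. By 1.4(a), $X$ is generated by the groups $C_X(B)=I_\pi(B)$, where $B$ is a four-group in $D$. Each of these is normalized by $\theta(D)$, so $\theta(D)$ normalizes $X$. Since $\theta(a)$ is generated by the groups $\theta(D)$ with $a\in D$, every $\theta(a)$ normalizes $X$. Then $X=1$ by (1), and (4) follows.

Now let $P\in\mathcal P$, and choose a hyperplane $D$ such that $Y:=C_{Z(P)}(D)\ne1$. For each $d\in D^\#$, $Y$ lies in the center of a Sylow $\ell$-subgroup of the solvable group $\theta(d)$, by (2). Hence
$$Y\le O_{\ell',\ell}(\theta(d))\qquad(d\in D^\#).\tag{$*$}$$

Fix $d\in D^\#$ and set $Q=O_{\ell'}(\theta(d))$. Let $B$ be a four-group with $d\in B\le D$, and set $Q_0=[C_Q(B),Y]$. Then $Q_0$ is an $\ell'$-group, and $Q_0=[Q_0,Y]$ by coprime action. For each $b\in B^\#$ we have $Q_0\le\theta(b)$, and then $(*)$ yields $Q_0\le O_{\ell'}(\theta(b))$. Thus $Q_0\le I_{\ell'}(B)=1$.

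The groups $C_Q(B)$ generate $Q$, so $Y$ centralizes $Q$. The centralizer of $Q$ in $O_{\ell',\ell}(\theta(d))$ is the direct product of $Z(Q)$ with an $\ell$-group, and it is normal in $\theta(d)$. Therefore $Y\le O_\ell(\theta(d))$. As $d$ was arbitrary, we obtain $1\ne Y\le I_{\{\ell\}}(D)$. This contradicts (4), and completes the proof. ∎

## Section 6: Theorem C

Let $G$, $z$, and $S$ be as in Theorem C, and set $H=C_G(z)$. Assume, by way of contradiction, that $\mathcal F=\mathcal F_S(G)$ is a Benson–Solomon system. Then $Z(S)=\langle z\rangle$. Every involution $a\in S$ is conjugate to $z$, so $C_G(a)$ is finite. Set $\theta(a)=O(C_G(a))$.

**Lemma 6.1.** *$H/O(H)\cong Spin_7(3)$, and $\theta(a)\cap C_G(b)\le\theta(b)$ for all commuting involutions $a,b\in S$.*

*Proof.* Let $\Delta$ be the set of non-identity subgroups of $S$, and set
$$\mathcal L=\{g\in G\mid S\cap S^g\ne1\}.$$
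Restrict the product in $G$ to those words $(g_1,\dots,g_k)$ for which there exist $P_0,\dots,P_k\in\Delta$ with $(P_{i-1})^{g_i}=P_i$ for all $i$. As in [Ch1, section 2], this makes $(\mathcal L,\Delta)$ an objective partial group.

Each element of $\mathcal L$ conjugates some involution of $S$ into $S$. So $\mathcal L$ is a union of finitely many cosets of the groups $C_G(a)$, and $\mathcal L$ is finite. Since $N_G(S)\le H$, $S$ is a maximal $2$-subgroup of $\mathcal L$. Thus $\mathcal L$ is a punctured group on $\mathcal F$, and $C_{\mathcal L}(a)=C_G(a)$ for each involution $a\in S$. The lemma now follows from Theorem A and 4.1. ∎

By 6.1 and 2.5, $S$ has a normal elementary abelian subgroup $A$ of order $16$, with $z\in A$.

**Lemma 6.2.** *There is a finite subgroup $X$ of $G$, of odd order, such that $\theta(z)\le X$, and such that $X=\langle\theta(b)\mid b\in B^\#\rangle$ for every four-group $B\le S$.*

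*Proof.* By 6.1, $\theta$ restricts to an $A$-signalizer functor, and this functor has a completion $X$ by 5.3. Then $X$ is $S$-invariant, since $A\trianglelefteq S$.

Let $a$ be any involution in $S$. Then $|C_A(a)|\ge4$, and $C_A(a)$ acts on both $\theta(a)$ and $C_X(a)$. For each $b\in C_A(a)^\#$ we have $C_X(b)=\theta(b)$, and 6.1 then yields
$$\theta(a)\cap C_G(b)=\theta(b)\cap C_G(a)=C_X(a)\cap C_G(b).$$
Hence $\theta(a)=C_X(a)$ by 1.4(a). A second application of 1.4(a), to the action of $B$ on $X$, completes the proof. ∎

**Lemma 6.3.** *Every centric radical subgroup of $\mathcal F$ contains a four-group.*

*Proof.* Let $P$ be a counterexample. Then $P$ is cyclic or generalized quaternion, and $z$ is its only involution. As $P\ne S$ and $P$ is centric, $Out_S(P)\ne1$. As $O_2(Out_{\mathcal F}(P))=1$, it follows that $Aut(P)$ is not a $2$-group. Thus $P\cong Q_8$.

Choose $a\in A-\langle z\rangle$ with $[a,S]\le\langle z\rangle$. Then $a$ normalizes $P$ and centralizes $P/Z(P)$, so $a$ induces an inner automorphism on $P$. Hence $a\in PC_S(P)=P$, whereas $z$ is the only involution in $P$. ∎

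*Proof of Theorem C.* Let $P$ be $\mathcal F$-centric. Then $z\in P$, so $C_G(P)=C_H(P)$. As $P$ is centric in $\mathcal F_S(H)$, we have
$$C_G(P)=Z(P)\times K(P),$$
where $K(P)=O(C_H(P))$. Moreover, $C_H(P)$ maps onto the centralizer of the image of $P$ in $H/O(H)$, by coprime action. Thus 6.1 and 2.4 yield
$$K(P)\le O(H)\le X,\tag{$*$}$$
where $X$ is the group given by 6.2.

Let $\mathcal T$ be the category whose objects are the $\mathcal F$-centric subgroups, and whose morphisms $P\to Q$ are the cosets $K(P)g$ with $g\in G$ and $P^g\le Q$. Composition is induced by the product in $G$. It is well defined, because $gK(Q)g^{-1}$ is a subgroup of odd order in $C_G(P)$, and so lies in $K(P)$. The group $Z(P)$ acts freely on the set of morphisms $P\to Q$, with orbit set $Hom_{\mathcal F}(P,Q)$. Thus $\mathcal T$, with the maps $P\to Aut_{\mathcal T}(P)$ given by $x\mapsto K(P)x$, is a centric linking system for $\mathcal F$.

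Let $\mathcal T_0$ be the full subcategory of $\mathcal T$ on the objects which contain a four-group. By 6.3 and 1.3(d), the nerve of $\mathcal T_0$ is simply connected.

Let $K(P)g$ be a morphism of $\mathcal T_0$, and let $B$ be a four-group in $P$. Then $B^g\le S$, and 6.2 gives
$$X^g=\langle\theta(b^g)\mid b\in B^\#\rangle=X.$$
In view of $(*)$, the rule $K(P)g\mapsto Xg$ is therefore a functor from $\mathcal T_0$ to the group $N_G(X)/X$. Since the nerve of $\mathcal T_0$ is simply connected, this functor is trivial on $Aut_{\mathcal T_0}(S)$. Then $S\le X$, which is impossible since $X$ has odd order. ∎
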